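\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ua}{\underline{a}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
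\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A Converse to the Trace Formula]{Laplacians on Metric Graphs: A Converse to the Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalues of a scale invariant Laplace operator on a compact metric
graph satisfy an exact trace formula. We prove that, up to a set of
arbitrarily small density, this is the only restriction on the spectrum:
every sequence satisfying such a formula with Weyl coefficient $L$ consists
of eigenvalues of a finite graph of total length at most $L+\varepsilon$. In
the same sense, every Fourier quasicrystal on the line with positive integer
masses is the spectrum of a momentum operator on a graph. In general the
additional eigenvalues cannot be reduced to a set of density zero, whatever
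self-adjoint boundary conditions are used.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the question of which sequences occur as
spectra of Laplace operators on compact metric graphs. We use the
description of these operators by boundary conditions given by Kostrykin and
Schrader in \cite{KS}. It is recalled in Section \ref{sec:basic}.

One motivation for the study of heat semigroups in \cite{KS} was to learn
how the spectrum is related to the geometry of the graph. The link is the
trace formula \cite{Roth}, \cite{KoSm}, \cite{KPS}. For scale invariant
boundary conditions the positive eigenvalues $k_j^2$ satisfy
\begin{equation}\label{trace}
\frac{N_0}{2}+\sum_{j}\e^{-tk_j^2}
=\frac{1}{\sqrt{4\pi t}}\Big(L+\sum_m c_m\,\e^{-l_m^2/4t}\Big),\qquad t>0,
\end{equation}
where $N_0$ is an integer, $L$ is the total length, and the $l_m$ are
lengths of closed walks. This formula has been used to prove uniqueness in
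the inverse spectral problem \cite{GS}, \cite{KuNo}. Here we treat
existence.

Our main result (Theorem \ref{thm:main}) is a converse to \eqref{trace}.
Suppose that an arbitrary sequence satisfies an identity of this form, with
$l_m\to\infty$ and with polynomial bounds. Then it is contained in the
spectrum of a finite metric graph of total length at most $L+\varepsilon$.
By Weyl's law the remaining eigenvalues form an arbitrarily small fraction
of that spectrum. No assumption is made on gaps, on multiplicities, or on
rational relations between the $l_m$. As a consequence, up to sets of
density zero, the sequences with a trace formula are exactly the sequences
of positive density which are the common spectrum of two graphs (Corollary
\ref{cor:two}). The result is optimal: $\varepsilon=0$ is impossible, even
for energy dependent scattering matrices and with exceptions of density zero
allowed (Theorem \ref{thm:sharp}).

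The closest earlier work concerns Fourier quasicrystals. Kurasov and Sarnak
\cite{KuSa}, starting from spectra of metric graphs, showed that every
Lee--Yang polynomial gives rise to a Fourier quasicrystal. Olevskii and
Ulanovskii \cite{OU} and Alon, Cohen, and Vinzant \cite{ACV} proved that all
Fourier quasicrystals on the line with positive integer masses arise in this
way; see also \cite{AV}. These results attach a polynomial to the sequence.
To obtain an operator one needs a determinant. Determinantal representations
are available for curves \cite{AM}, \cite{HV}, but in higher dimensions they
need not exist \cite{Br}. Kummer \cite{Kum} proved that a hyperbolic
polynomial without real singularities has a multiple which is a definite
determinant, and Kummer and Netzer \cite{KN} recently strengthened this. For
polynomials without zeros in the closed polydisc see \cite{GKVW}. In these
theorems the cofactor is not claimed to be small. In our problem the zeros
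of the cofactor are the unwanted eigenvalues, so its size is the main issue.

The proof has two parts. In Section \ref{sec:squares} we derive a sum of
squares identity on the zero set of the Lee--Yang polynomial. It yields a
graph, but gives no control of the length. In Section \ref{sec:graph} we cut
the edges into many short pieces and rearrange them until most of them are
linearly dependent and can be discarded. This reduces the length to
$L+\varepsilon$. It is possible because the admissible lengths form a dense
subgroup of $\R$.

Section \ref{sec:examples} contains the counterexamples. There we also show
that general boundary conditions are needed: Theorem \ref{thm:main} is false
if only standard ones are admitted.

\section{Basic Structures}\label{sec:basic}

A compact metric graph has finitely many edges $i\in\cI$, identified with
intervals $[0,a_i]$. Loops and multiple edges are allowed. We write
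$\ua=\{a_i\}_{i\in\cI}$ and $|\ua|=\sum_i a_i$. The boundary values of a
function $\psi=\{\psi_i\}$ are the vectors
\begin{equation*}
\underline{\psi}=\begin{pmatrix}\{\psi_i(0)\}\\ \{\psi_i(a_i)\}\end{pmatrix},
\qquad
\underline{\psi}'=\begin{pmatrix}\{\psi_i'(0)\}\\ \{-\psi_i'(a_i)\}\end{pmatrix}
\end{equation*}
in $\cK=\C^{2|\cI|}$. The self-adjoint Laplace operators $\Delta$ correspond
to the conditions $A\underline{\psi}+B\underline{\psi}'=0$, where $(A,B)$
has maximal rank and $AB^\dagger$ is self-adjoint. Any such conditions are
local on the graph in which all edges are attached to one vertex. The
\emph{wave numbers} of $\Delta$ are the positive square roots of the
positive eigenvalues of $-\Delta$, repeated according to multiplicity.

Put
\begin{equation*}
\fS(k)=-(A+\ii kB)^{-1}(A-\ii kB),\qquad
T(k)=\begin{pmatrix}0&\e^{\ii k\ua}\\ \e^{\ii k\ua}&0\end{pmatrix},
\end{equation*}
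where $\e^{\ii k\ua}=\diag\{\e^{\ii ka_i}\}$, and call
$F(k)=\det(\1-\fS(k)T(k))$ the \emph{secular function}. By \cite[Theorem
3.2]{KS}, whose proof applies to complex $k$ when the graph is compact,
\begin{equation}\label{kernel}
\dim\Ker(\Delta+k^2)=\dim\Ker(\1-\fS(k)T(k))
\end{equation}
whenever $k\neq0$ and $A+\ii kB$ is invertible. The matrix $\fS(k)$ is
rational in $k$ and unitary for real $k\neq0$. Hence it has a unitary limit
$\fS_\infty$ as $|k|\to\infty$, and $\fS'(k)\to0$.

We call $\Delta$ \emph{scale invariant} if its boundary conditions are
\begin{equation}\label{scale}
P\underline{\psi}=\underline{\psi},\qquad P\underline{\psi}'=0
\end{equation}
with an orthogonal projection $P$ in $\cK$. Then $\fS=2P-\1$ does not depend
on $k$. Standard and Dirichlet conditions are of this type.

\begin{lemma}\label{lem:leading}
Let $U(\theta)$ be a matrix function, holomorphic near $0\in\C^r$, with
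linear part $U_1(\theta)$ and with $U(0)$ unitary. Let $\Pi$ be the
orthogonal projection onto $\Ker(\1-U(0))$ and $m$ its rank. Then, with a
constant $c\neq0$,
\begin{equation*}
\det(\1-U(\theta))=c\,\det\big(\Pi U_1(\theta)|_{\Ran\Pi}\big)+O(|\theta|^{m+1}).
\end{equation*}
\end{lemma}

\begin{proof}
The subspace $\Ran\Pi$ reduces $U(0)$. In the corresponding block form of
$\1-U(\theta)$ the first diagonal block is $-\Pi
U_1(\theta)\Pi+O(|\theta|^2)$, the second is invertible, and the
off-diagonal blocks are $O(|\theta|)$. Take the Schur complement.
\end{proof}

For $U=\fS T$ and real $k$ we have
$U'=U\big(\ii\diag(\ua,\ua)+O(\|\fS'\|)\big)$ and $\Pi U=\Pi$. Since
$\diag(\ua,\ua)$ is positive definite, \eqref{kernel} gives the following.

\begin{corollary}\label{cor:order}
The multiplicity of $k>0$ as a wave number equals the order of $F$ at $k$.
This holds for all $k$ if $\Delta$ is scale invariant, and for all large $k$
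in general.
\end{corollary}

In the same way, for unitary $U$ the zeros of $\det(\1-U\e^{\ii k\ua})$ are
the eigenvalues, with multiplicities, of the \emph{momentum operator}
$-\ii\,d/dx$ with the boundary conditions $\{\psi_i(0)\}=U\{\psi_i(a_i)\}$.

An \emph{exponential polynomial} is a finite sum $f(k)=\sum_\mu
c_\mu\e^{\ii\mu k}$ with real frequencies $\mu$. For $f\neq0$ the
\emph{width} $\omega(f)$ is the difference between the largest and the
smallest frequency. It is additive under multiplication. Zeros are always
counted with multiplicity. We use two classical facts.
\begin{itemize}
\item[(E1)] The number of zeros of $f$ with real part in an interval of
length $R$ is $\omega(f)R/2\pi+O(1)$, uniformly in the interval \cite{La}.
\item[(E2)] If $f$ and $g$ have the same zeros, then $f=c\,\e^{\ii\mu k}g$,
where $\mu$ is a difference of frequencies of $f$ and $g$. This follows from
Hadamard's theorem and the linear independence of exponentials.
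\end{itemize}
We call $f$ \emph{real-rooted} if all its zeros are real, and
\emph{symmetric} if $f(k)$ and $f(-k)$ have the same zeros. The secular
function of a scale invariant Laplace operator has width $2|\ua|$. It is
symmetric and real-rooted, since $\fS^2=\1$, $T(-k)=T(k)^{-1}$, and
$\|T(k)\|<1$ for $\Im k>0$.

Let $\Lambda\subset\R$ be a finitely generated subgroup with basis
$\lambda=(\lambda_1,\dots,\lambda_n)$. For $\mu=\sum m_j\lambda_j\in\Lambda$
and $z\in(\C^*)^n$ we write $z^\mu=\prod z_j^{m_j}$. The substitution
$z_j=\e^{\ii k\lambda_j}$ identifies the Laurent polynomials in $z$ with the
exponential polynomials with frequencies in $\Lambda$. We denote this ring
by $\C[\Lambda]$. It is a unique factorization domain. The set of
frequencies of $b\in\C[\Lambda]$ is denoted by $\supp b$.

A measure $\nu$ on $\R$ is a \emph{Fourier quasicrystal} if $\nu$ and its
Fourier transform $\widehat\nu$ are measures with locally finite supports
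and $|\nu|$, $|\widehat\nu|$ are tempered.

\begin{theorem}[\cite{KuSa}, \cite{OU}, \cite{ACV}]\label{thm:known}
(i) A measure on $\R$ is a Fourier quasicrystal with positive integer masses
if and only if it counts the zeros of a real-rooted exponential polynomial.

(ii) A real-rooted exponential polynomial with smallest frequency $0$ has
the form $p_0(\e^{\ii k\ell_1},\dots,\e^{\ii k\ell_n})$, where the
$\ell_j>0$ are rationally independent and the polynomial $p_0$ has no zeros
in the open unit polydisc.
\end{theorem}

For this formulation see Theorem 1.1 and Corollary 1.4 in \cite{ACV}.

\section{Sequences with a Trace Formula}\label{sec:main}

\begin{definition}\label{def:trace}
A sequence $0<k_1\leq k_2\leq\dots$ \emph{admits a trace formula} with Weyl
coefficient $L>0$ if \eqref{trace} holds for all $t>0$ with an integer
$N_0\geq0$, real numbers $c_m$, and $0<l_1<l_2<\dots\to\infty$, and if
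\begin{equation*}
\#\{j\,|\,k_j\leq R\}+\sum_{l_m\leq R}|c_m|
\end{equation*}
is bounded by a polynomial in $R$.
\end{definition}

By the \emph{density} of a sequence of positive numbers we mean the limit of
$R^{-1}$ times the number of its terms in $(0,R]$.

\begin{proposition}\label{prop:equiv}
A sequence admits a trace formula with Weyl coefficient $L$ if and only if
it is the sequence of positive zeros of a symmetric real-rooted exponential
polynomial of width $2L$. Its density is then $L/\pi$.
\end{proposition}

\begin{proof}
Put $\nu=N_0\delta_0+\sum_j(\delta_{k_j}+\delta_{-k_j})$. Equation
\eqref{trace} says that the identity
\begin{equation*}
\widehat\nu=2L\delta_0+\sum_m c_m(\delta_{l_m}+\delta_{-l_m})
\end{equation*}
holds when tested against all centered Gaussians. Differentiating in $t$, we
may test against all even Hermite functions, and these determine an even
tempered distribution. Thus Definition \ref{def:trace} means that $\nu$ is a
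Fourier quasicrystal for some $N_0$, and Theorem \ref{thm:known}(i) applies.
Letting $t\to0$ in \eqref{trace} and comparing with (E1) identifies the
width.
\end{proof}

In particular, the wave numbers of every scale invariant Laplace operator
admit a trace formula with $L=|\ua|$. Our main result is the converse.

\begin{theorem}\label{thm:main}
Assume that $\{k_j\}$ admits a trace formula with Weyl coefficient $L$, and
let $\varepsilon>0$. Then there is a scale invariant Laplace operator on a
compact metric graph of total length at most $L+\varepsilon$ whose wave
numbers include all $k_j$, with their multiplicities. The remaining wave
numbers have density at most $\varepsilon/\pi$.
\end{theorem}

By Proposition \ref{prop:equiv}, Corollary \ref{cor:order}, and (E1), this
follows from part (ii) of the next theorem. Its proof occupies Sections
\ref{sec:squares} and \ref{sec:graph}.

\begin{theorem}\label{thm:divide}
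Let $f$ be a real-rooted exponential polynomial with smallest frequency $0$
and positive width. There is a finitely generated group $\Lambda\subset\R$
with $f\in\C[\Lambda]$ such that the following holds for every
$\varepsilon>0$.

(i) There are a unitary matrix $U$ and lengths $a_i\in\Lambda$ with
$|\ua|\leq\omega(f)+\varepsilon$ such that $f$ divides
$\det(\1-U\e^{\ii k\ua})$ in $\C[\Lambda]$.

(ii) If $f$ is symmetric, then $f$ divides in $\C[\Lambda]$ the secular
function of a scale invariant Laplace operator with lengths $a_i\in\Lambda$
and $|\ua|\leq\omega(f)/2+\varepsilon$.
\end{theorem}

By part (i), every Fourier quasicrystal with positive integer masses,
symmetric or not, becomes the spectrum of a momentum operator after the
addition of a set of arbitrarily small density.

\begin{remark}\label{rem:degree}
The graph in Theorem \ref{thm:main} can be replaced by one (possibly
disconnected) with local boundary conditions and vertex degrees at most
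four. Choose a unitary $W$ such that $WPW^\dagger$ is diagonal, and write it
as a product of unitary matrices each acting on two coordinates. Near the
ends of the edges regard $\psi$ as a $\cK$-valued function of the distance
$x\in[0,\delta]$ from the ends, where $2\delta<\min a_i$. Multiply it by a
unitary step function which equals $W$ near $0$, equals $\1$ near $\delta$,
and changes by one of the factors at each jump. This preserves the spectrum
and the total length. Each jump becomes a scale invariant vertex of degree
four, and each end becomes a Dirichlet or Neumann vertex of degree one.
\end{remark}

A second graph removes almost all of the additional eigenvalues. We count a
common wave number of two operators with the smaller of its multiplicities.

\begin{corollary}\label{cor:two}
If $\{k_j\}$ admits a trace formula, then there are two scale invariant
Laplace operators whose common wave numbers consist of the $k_j$ and a
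sequence of density zero. Conversely, the common wave numbers of any two
scale invariant Laplace operators either have density zero, or consist of a
sequence admitting a trace formula and a sequence of density zero.
\end{corollary}

\begin{proof}
First, the common real zeros of coprime $g_1,g_2\in\C[\Lambda]$ have density
zero. Indeed, their common zero set $Z$ in the unit torus $\T^n$ has
dimension at most $n-2$. Hence $\{z\e^{\ii s\lambda}\,|\,z\in Z,\
|s|\leq1\}$ is a closed null set. Since $k\mapsto\e^{\ii k\lambda}$ is
equidistributed, the $k\in[0,R]$ within distance $1$ of a common zero have
measure $o(R)$. By (E1) a unit interval contains boundedly many zeros, and
the claim follows.

Let $f$ correspond to $\{k_j\}$, and let $F_1=fg_1$ be a secular function
given by Theorem \ref{thm:divide}(ii). Apply the theorem again with
$2\varepsilon$ smaller than the width of every irreducible factor of $g_1$.
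We obtain $F_2=fg_2$ with $\omega(g_2)\leq2\varepsilon$, so $g_1$ and $g_2$
are coprime.

Conversely, let $f$ be the greatest common divisor of two secular functions
in $\C[\Lambda]$, where $\Lambda$ is generated by all edge lengths. It is
real-rooted. It is symmetric, because $k\mapsto-k$ changes both secular
functions only by units. The two cofactors are coprime. Either $f$ is a
unit, or Proposition \ref{prop:equiv} applies.
\end{proof}

\section{Sums of Squares on the Zero Set}\label{sec:squares}

Let $f$ be as in Theorem \ref{thm:divide}, and take $p_0$ and $\ell$ from
Theorem \ref{thm:known}(ii). Adding a variable on which $p_0$ does not
depend, we may assume $n\geq2$. For a large integer $N$ the solution
$\lambda$ of $N\lambda_j+\sum_i\lambda_i=\ell_j$ has positive, rationally
independent entries. Put
\begin{equation*}
p(z)=p_0(z_1^N\,z_1\cdots z_n,\dots,z_n^N\,z_1\cdots z_n),\qquad
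\Lambda=\Z\lambda_1+\dots+\Z\lambda_n .
\end{equation*}
Then $f(k)=p(\e^{\ii k\lambda})$, the group $\Lambda$ is dense in $\R$, and
all zeros of $p$ in the closed unit polydisc lie on $\T^n$.

Let $r$ be an irreducible factor of $p$, let $V(r)$ be its zero set in
$(\C^*)^n$, and let $V_0$ be the closure of $V(r)$ in $X_0=(\PP^1)^n$. The
function $r(\e^{\ii k\lambda})$ is real-rooted, so it has the same zeros as
$\overline{r(\e^{\ii\bar k\lambda})}$. By (E2), $V_0$ is invariant under the
involution $z_j\mapsto1/\bar z_j$, $j=1,\dots,n$. Therefore
\begin{equation}\label{inout}
\text{every $z\in V_0\setminus\T^n$ has coordinates with $|z_i|<1<|z_j|$.}
\end{equation}
The Cayley transform turns this involution into complex conjugation. Thus
$X_0$ and $V_0$ are defined over $\R$, and $\T^n$ is the set of real points
of $X_0$.

\begin{theorem}\label{thm:squares}
There are finitely many polynomials $b_{j\alpha}$, not all divisible by $r$,
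such that
\begin{equation}\label{squares}
\sum_{j=1}^n(1-z_j\bar w_j)\sum_\alpha b_{j\alpha}(z)\overline{b_{j\alpha}(w)}=0
\qquad\text{for all } z,w\in V(r).
\end{equation}
\end{theorem}

Identities of this kind go back to Agler \cite{Ag}. We first solve a local
version of \eqref{squares} on a resolution of $V_0$. Blow-ups were applied
to real-rooted families of polynomials by Kurdyka and Paunescu \cite{KP}.

\subsection{Local relations}

We use Hironaka's theorem \cite[Main Theorem I$^*$]{Hi} over $\R$ in the
following form. There is a finite sequence of blow-ups $X_{i+1}\to X_i$,
with strict transforms $V_{i+1}\to V_i$, such that the last of these
hypersurfaces, denoted by $Y$, is smooth. Each center $C_i$ is smooth,
defined over $\R$, and contained in the singular locus of $V_i$. Moreover,
$V_i$ is normally flat along $C_i$; for a hypersurface this means that its
multiplicity is locally constant on $C_i$.

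We regard $Y$ as a connected complex projective manifold and pull functions
back to it without change of notation. Let $\cR_y$ be the ring of germs of
real-valued real analytic functions at $y\in Y$.

Holomorphic coordinates $(t,x)=(t,x_1,\dots,x_{n-1})$ on $X_i$, centered at
a real point $o\in V_i$, will be called \emph{hyperbolic} if the real
structure acts on them by conjugation and if, near $o$, every point of $V_i$
with real $x$ has real $t$.

\begin{lemma}\label{lem:ideal}
Let $y\in Y$ lie over the real point $o\in V_i$, and let $(t,x)$ be
hyperbolic coordinates at $o$. Then $\Im t$ belongs to the ideal
$\fd\subset\cR_y$ generated by $\Im x_1,\dots,\Im x_{n-1}$.
\end{lemma}

\begin{proof}
If $\tau(x)$ is a convergent power series with real coefficients, then
$2\ii\Im\tau(x)=\tau(x)-\tau(\bar x)$, so $\Im\tau(x)\in\fd$. Hence
hypothesis and conclusion are unaffected by real analytic changes of $x$ and
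by replacing $t$ with $t-\tau(x)$.

The $t$-axis is not contained in $V_i$. So the local equation of $V_i$ can
be taken to be a Weierstrass polynomial
\begin{equation*}
h=t^m+h_1(x)t^{m-1}+\dots+h_m(x).
\end{equation*}
For small real $x$ its roots are real. The sum of their squares is analytic,
nonnegative, and zero at $x=0$, hence $O(|x|^2)$. Thus all roots are
$O(|x|)$ for real $x$, each $h_j$ vanishes to order at least $j$, and $V_i$
has multiplicity $m$ at $o$.

If $m=1$, then $t=-h_1(x)$ on $V_i$, and we are done. This covers the case
$V_i=Y$, and we proceed by downward induction on $i$. If $o\notin C_i$, the
blow-up is an isomorphism near $o$ and the induction hypothesis applies.

Let $o\in C_i$. Near $o$ the center is the complexification of its manifold
of real points, on which $|t|\leq\mathrm{const}\,|x|$. So $x$ restricts to
an immersion of $C_i$. After coordinate changes of the above kind,
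\begin{equation*}
C_i=\{t=x_1=\dots=x_s=0\},\qquad s\geq1 .
\end{equation*}
Since the multiplicity equals $m$ along $C_i$, the coefficient $h_j$ lies in
$(x_1,\dots,x_s)^j$. Hence $V_{i+1}$ misses the point over $o$ which
corresponds to the $t$-direction. After renumbering, the image $o'$ of $y$
in $V_{i+1}$ therefore lies in the chart
\begin{equation*}
t'=t/x_1,\qquad x'=(x_1,u_2,\dots,u_s,x_{s+1},\dots,x_{n-1}),\qquad u_j=x_j/x_1 .
\end{equation*}
There $V_{i+1}$ is given by $x_1^{-m}h$, a monic polynomial in $t'$ with
coefficients holomorphic in $x'$. Its roots are real for real $x'$ with
$x_1\neq0$, and by continuity also when $x_1=0$.

Let $\fd'\subset\cR_y$ be generated by the components of $\Im x'$. We claim
that $\Im t'\in\fd'$. If $x'(o')$ is not real, then $\fd'=\cR_y$. If
$x'(o')$ is real, then so is $t'(o')$. In that case $(t',x')$, recentered at
$o'$, are hyperbolic coordinates, and the induction hypothesis gives the
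claim.

Finally, $\Re x_1\,\Im u_j=\Im x_j-\Re u_j\,\Im x_1$ shows that
$(\Re x_1)\fd'\subset\fd$. Hence
$\Im t=\Re x_1\,\Im t'+\Re t'\,\Im x_1\in\fd$.
\end{proof}

Consider the real analytic functions $\eta_j=(1-|z_j|^2)/(1+|z_j|^2)$ on
$Y$.

\begin{lemma}\label{lem:local}
For every $y\in Y$ there are $K_1,\dots,K_n\in\cR_y$ with $K_j(y)>0$ and
$\sum_jK_j\eta_j=0$.
\end{lemma}

\begin{proof}
If $z(y)\notin\T^n$, then by \eqref{inout} the numbers $\eta_j(y)$ take both
signs. Choose positive constants with $\sum K_j\eta_j(y)=0$. Then, for one
index $i$ with $\eta_i(y)\neq0$, replace $K_i$ by
$-\eta_i^{-1}\sum_{j\neq i}K_j\eta_j$.

If $z(y)\in\T^n$, write $z_j=z_j(y)\e^{\ii\theta_j}$. Then
$\eta_j=\tanh(\Im\theta_j)$ differs from $\Im\theta_j$ by a positive unit.
The values $K(y)$ of all relations $\sum K_j\Im\theta_j=0$ over $\cR_y$ form
a subspace of $\R^n$. Suppose that it misses the open positive orthant. Then
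it is orthogonal to some $v\neq0$ with nonnegative entries. Complete $v$ to
a real basis and write $\theta=tv+\sum x_iv_i$. For real $x$ we have
$\Im\theta=(\Im t)v$, so by \eqref{inout} the coordinates $(t,x)$ are
hyperbolic. Lemma \ref{lem:ideal} gives $\Im t-\sum g_i\Im x_i=0$ with
$g_i\in\cR_y$. Since $t$ and the $x_i$ are real linear forms in $\theta$,
this is a relation $\sum K_j\Im\theta_j=0$, and it satisfies $K\cdot v=1$.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:squares}}

We will apply Quillen's theorem \cite{Qu}: if $H(\xi,\bar\xi)$ is a
bihomogeneous polynomial which is positive for $\xi\neq0$, then for all
large $N$ the product $|\xi|^{2N}H$ is a finite sum of squared moduli of
holomorphic forms. For its use on projective manifolds compare \cite{CD}.

Embed $Y$ in a projective space with homogeneous coordinates $\xi$. Let
$\cA$ be the algebra of functions on $Y$ of the form
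$H(\xi,\bar\xi)/|\xi|^{2d}$, with $H$ of bidegree $(d,d)$ for some $d$. It
separates points and is closed under conjugation.

The morphism $z_j:Y\to\PP^1$ is locally a quotient of forms. Hence there are
finitely many forms $N_{j\beta}$, $D_{j\beta}$ of one degree $d$ such that
$N_{j\beta}=z_jD_{j\beta}$ on $Y$ and such that, for each $j$, they have no
common zero on $Y$. The functions
\begin{equation*}
\widetilde\eta_j=|\xi|^{-2d}\sum_\beta\big(|D_{j\beta}|^2-|N_{j\beta}|^2\big)
=\eta_j\,|\xi|^{-2d}\sum_\beta\big(|D_{j\beta}|^2+|N_{j\beta}|^2\big)
\end{equation*}
belong to $\cA$, and Lemma \ref{lem:local} holds for them as well.

Let $\overline Y$ be the complex conjugate of $Y$. The algebra $\cA$ is the
coordinate ring of the smooth irreducible affine variety
\begin{equation*}
Z=\Big\{(\xi,\xi')\in Y\times\overline Y\,\Big|\,\sum_i\xi_i\xi_i'\neq0\Big\},
\end{equation*}
restricted to the maximal totally real submanifold $\{\xi'=\bar\xi\}$.
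Likewise $\C\otimes\cR_y$ is the ring of holomorphic germs on $Z$ at
$(y,\bar y)$. This ring is flat over $\cA$ \cite{Se}. Consequently, the
relations between $\widetilde\eta_1,\dots,\widetilde\eta_n$ over
$\C\otimes\cR_y$ are generated by the relations over $\cA$.

Since $\cA$ is Noetherian, the latter have finitely many generators
$K^{(i)}\in\cA^n$. We may take them real-valued, because the
$\widetilde\eta_j$ are real. By Lemma \ref{lem:local}, for every $y$ some
real linear combination $\sum_i\gamma_iK^{(i)}$ has positive entries at $y$,
and hence near $y$. A partition of unity gives continuous real functions
$\gamma_i$ for which this holds on all of $Y$. By the Stone--Weierstrass
theorem we may take $\gamma_i\in\cA$. Thus
\begin{equation}\label{global}
\sum_jK_j\widetilde\eta_j=0\qquad\text{with } K_j\in\cA,\quad K_j>0\text{ on }Y.
\end{equation}

Write $K_j=H_j/|\xi|^{2d'}$ with $H_j$ real-valued and with $d'$ so large
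that $Y$ is the common zero set of forms $g_i$ of degree $d'$. Adding to
$H_j$ a large multiple of $\sum|g_i|^2$ makes it positive for all $\xi\neq0$
and does not change $K_j$. By Quillen's theorem
$|\xi|^{2N}H_j=\sum_\gamma|G_{j\gamma}|^2$ with forms $G_{j\gamma}$. So,
wherever $z$ is finite, \eqref{global} reads
\begin{equation*}
\sum_j(1-|z_j|^2)\sum_{\beta,\gamma}|D_{j\beta}G_{j\gamma}|^2=0 .
\end{equation*}
The products $D_{j\beta}G_{j\gamma}$ have a common degree. Since $Y$ is
irreducible, they do not all vanish identically on it. Dividing by one which
does not, we obtain rational functions on $Y$, hence on $V(r)$. Clearing
denominators gives polynomials $b_{j\alpha}$, not all divisible by $r$,
which satisfy \eqref{squares} for $w=z$. The left-hand side of
\eqref{squares} is holomorphic in $(z,\bar w)$. It therefore vanishes for
all $z,w$ near a smooth point of $V(r)$, and by irreducibility everywhere on
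$V(r)\times V(r)$. \qed

\section{Construction of a Short Graph}\label{sec:graph}

Throughout this section $q$ is a product of distinct irreducible factors of
$p$. We write $V$ for its zero set in $(\C^*)^n$ and $\omega>0$ for its
width.

\subsection{Systems of segments}

\begin{definition}
A \emph{segment} is a pair $(b,I)$ consisting of an \emph{amplitude}
$b\in\C[\Lambda]$ and an interval $I=(\alpha,\beta)$ with endpoints in
$\Lambda$. A \emph{system} is a finite family of segments. Its \emph{length}
is the sum of the lengths of the intervals, and its \emph{kernel} is
\begin{equation*}
\Phi(z,w)=\sum_{(b,I)}b(z)\overline{b(w)}\,
\big(z^\alpha\,\overline{w^\alpha}-z^\beta\,\overline{w^\beta}\big),\qquad z,w\in V.
\end{equation*}
The system is \emph{full} if no irreducible factor of $q$ divides all of its
amplitudes.
\end{definition}

A segment stands for the wave $b(\e^{\ii k\lambda})\e^{\ii kx}$ on $I$, and
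$\Phi$ is the boundary form of $d/dx$ on these waves.

\begin{lemma}\label{lem:start}
There is a full system with kernel zero.
\end{lemma}

\begin{proof}
For every irreducible factor $r$ of $q$ take the segments
$\big((q/r)b_{j\alpha},(0,\lambda_j)\big)$ with $b_{j\alpha}$ from Theorem
\ref{thm:squares}. Their kernel vanishes by \eqref{squares} if $z,w\in
V(r)$, and because of the factor $q/r$ otherwise. Their amplitudes are not
all divisible by $r$.
\end{proof}

The following operations preserve the kernel and the property of being full.
\begin{itemize}
\item[(a)] Cut a segment in two at a point of $\Lambda$.
\item[(b)] Shift a segment by $\kappa\in\Lambda$, that is, replace $(b,I)$
by $(z^{-\kappa}b,I+\kappa)$.
\item[(c)] Add a multiple of $q$ to an amplitude.
\item[(d)] Apply a constant unitary matrix to the amplitudes of several
segments with the same interval, and delete segments with amplitude zero.
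\end{itemize}
By (d) the number of segments with a given interval can be reduced to the
dimension of the linear span of their amplitudes.

Write $z^{-1}=(1/z_1,\dots,1/z_n)$ and $\check b(z)=b(z^{-1})$. If $V$ is
invariant under $z\mapsto z^{-1}$, we admit one more operation.
\begin{itemize}
\item[(e)] Reflect a segment, that is, replace $(b,I)$ by $(\check b,-I)$.
\end{itemize}
If the segment has kernel $\Phi_0(z,w)$, the reflected one has kernel
$-\Phi_0(z^{-1},w^{-1})$. So all five operations preserve the difference
$\Phi(z,w)-\Phi(z^{-1},w^{-1})$.

\begin{theorem}\label{thm:short}
Let $\varepsilon>0$. By (a)--(d) every system can be transformed into one of
length at most $\omega+\varepsilon$. If (e) is admitted, it can be
transformed into one of length at most $\omega/2+\varepsilon$.
\end{theorem}

The proof rests on a version of the Rokhlin lemma (cf.\ \cite{OW}) which
respects intervals and the reflection. We prove it with a random ordering,
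as in \cite{Bro}.

\begin{lemma}\label{lem:center}
Let $E\subset\Lambda$ be finite and $R,\delta>0$. There is an odd real
function $c$, defined on $(-R,R)$ outside a finite symmetric set, with the
following properties.
\begin{itemize}
\item[(i)] $c(x)-x$ is locally constant with values in $\Lambda$.
\item[(ii)] For $x$ outside a set of measure less than $\delta$, we have
$c(x+\mu)=c(x)$ for all $\mu\in E$ with $x+\mu\in(-R,R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $[x]\in(-\lambda_n/2,\lambda_n/2]$ be the representative of $x$ modulo
$\lambda_n$. Put
\begin{equation*}
Q=\Big\{\sum_{j<n}m_j\lambda_j\,\Big|\,m_j\in\Z,\ |m_j|\leq N\Big\},\qquad
O(x)=\{[x+\kappa]\,|\,\kappa\in Q\}.
\end{equation*}
Fix $\delta'>0$. Since $Q$ is a cube in $\Lambda/\lambda_n\Z\cong\Z^{n-1}$,
we can take $N$ so large that
\begin{equation}\label{folner}
\#\big(O(x)\cap O(x+\mu)\big)\geq(1-\delta')\,\#\big(O(x)\cup O(x+\mu)\big)
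\end{equation}
for all $x$ and all $\mu\in E$. For all but finitely many $x\in(-R,R)$ the
elements of $O(x)\cup\bigcup_{\mu\in E}O(x+\mu)$ have distinct absolute
values. Divide $[0,\lambda_n/2]$ into intervals, called cells, so short that
these absolute values lie in distinct cells for all $x$ outside a set
$\Omega$ of measure less than $\delta'$.

Any ordering of the cells, together with the usual order inside each cell,
is a total order of $[0,\lambda_n/2]$. Let $c(x)$ be the element of $O(x)$
whose absolute value comes first. Outside a finite set this is well defined
and satisfies (i), and it is odd because $O(-x)=-O(x)$.

Now choose the ordering of the cells uniformly at random. For
$x\notin\Omega$ the first element of $O(x)\cup O(x+\mu)$ is uniformly
distributed in this set. If it belongs to the intersection, then
$c(x)=c(x+\mu)$. By \eqref{folner} the expected measure of the set excluded
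in (ii) is at most $\delta'(1+2R\,\#E)$. For small $\delta'$ some ordering
therefore has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Fix $\delta>0$ and put $R=\omega/2+\delta$.

\emph{Step 1.} Every $b\in\C[\Lambda]$ is congruent modulo $q$ to an element
with frequencies in $[-\omega/2,\omega/2]$. Indeed, subtracting a monomial
multiple of $q$ replaces a frequency $\mu>\omega/2$ by finitely many
frequencies in $[\mu-\omega,\mu-\gamma]$, where $\gamma>0$ is the gap
between the two largest frequencies of $q$. This process terminates and
creates no frequency below $-\omega/2$. Frequencies below $-\omega/2$ are
removed in the same way.

Since $\Lambda$ is dense, we can cut and shift the segments so that all
intervals lie in $(0,\delta)$. Then we reduce the amplitudes as above. Now
$I$ and $I+\supp b$ lie in $(-R,R)$ for every segment. Let $s$ be the number
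of segments and $E$ the union of the sets $\supp b$. Take the function $c$
of Lemma \ref{lem:center}, with $\delta/s$ in place of $\delta$.

\emph{Step 2.} Call $x\in I$ good for $(b,I)$ if $c(x+\mu)=c(x)$ for all
$\mu\in\supp b$, both sides being defined. The good points form finitely
many intervals on which $c(x)-x$ is constant, and the other points of $I$
have measure less than $\delta/s$. Cutting at points of $\Lambda$, we can
therefore set aside pieces of total length less than $2\delta$ in such a way
that each remaining piece consists of good points and $c(x)-x$ has a
constant value $\kappa\in\Lambda$ on it.

Shift each remaining piece by its $\kappa$. A point $x$ goes to $y=c(x)$,
and the set $x+\supp b$ does not change. So the shifted segments satisfy
\begin{equation}\label{fiber}
y+\supp b\subset c^{-1}(y)\qquad\text{for all } y\in I.
\end{equation}

\emph{Step 3.} Cut these segments until any two of their intervals are equal
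or disjoint. By \eqref{fiber}, the amplitudes belonging to an interval $I$
span a space of dimension at most $\#c^{-1}(y)$, for every $y\in I$. After
applying (d), their total length is thus at most
\begin{equation*}
\int_{\R}\#c^{-1}(y)\,dy=2R .
\end{equation*}
The equality holds because $c$ is a piecewise translation of $(-R,R)$.
Together with the pieces set aside, the length is at most $\omega+4\delta$.

If (e) is admitted, then before Step 3 we cut the shifted segments at $0$
and reflect those on the negative half-line. Since $c$ is odd, \eqref{fiber}
remains true, and $\int_0^\infty\#c^{-1}(y)\,dy=R$. The resulting length is
at most $\omega/2+3\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:divide}}

Up to a constant, $p=q_1\cdots q_m$, where $q_i$ is the product of the
irreducible factors of multiplicity at least $i$. If $f$ is symmetric, then
by (E2) $\check p$ equals $p$ up to a unit, and by unique factorization the
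same holds for each $q_i$. Widths add under products. Under direct sums of
boundary conditions, lengths add and determinants multiply. So it suffices
to prove the theorem for $q=q_i$ in place of $f$.

Apply Theorem \ref{thm:short} to the system of Lemma \ref{lem:start}, and
shift the resulting segments to the form $(b_i,(0,a_i))$, $i\in\cI$. These
intervals are the edges of the graph. Write $b(z)=\{b_i(z)\}_{i\in\cI}$ and
$D(z)=\diag\{z^{a_i}\}$. We conclude with the isometry argument of
\cite{Ag}.

\emph{Proof of (i).} Here only (a)--(d) are used. The system is full,
$|\ua|\leq\omega+\varepsilon$, and $\Phi=0$, that is,
\begin{equation*}
\langle b(w),b(z)\rangle=\langle D(w)b(w),D(z)b(z)\rangle,\qquad z,w\in V .
\end{equation*}
Hence there is a unitary $U$ with $UD(z)b(z)=b(z)$ on $V$. As $b\neq0$ on a
dense subset of $V$, the Laurent polynomial $\det(\1-UD(z))$ vanishes on
$V$. Since $q$ has no repeated factors, it divides this determinant.

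\emph{Proof of (ii).} Now (e) is used as well. We have
$|\ua|\leq\omega/2+\varepsilon$ and $\Phi(z,w)=\Phi(z^{-1},w^{-1})$ on
$V\times V$. Moreover, no irreducible factor of $q$ divides all $b_i$ and
all $\check b_i$, since this property is preserved by (a)--(e). Define
vectors in $\cK$ by
\begin{equation*}
u(z)=\sum_{\sigma=\pm1}\begin{pmatrix}b(z^\sigma)\\ D(z^\sigma)b(z^\sigma)\end{pmatrix},
\qquad
u'(z)=\sum_{\sigma=\pm1}\sigma\begin{pmatrix}b(z^\sigma)\\ -D(z^\sigma)b(z^\sigma)\end{pmatrix},
\end{equation*}
where $z^\sigma$ stands for $z$ or $z^{-1}$. For $z,w\in V$,
\begin{equation*}
\langle u'(w),u(z)\rangle
=\Phi(z,w)+\Phi(z^{-1},w)-\Phi(z,w^{-1})-\Phi(z^{-1},w^{-1})=0 .
\end{equation*}
Let $P$ be the orthogonal projection onto the span of $\{u(z)\,|\,z\in V\}$,
and impose the boundary conditions \eqref{scale}. Then $\fS u(z)=u(z)$ and
$\fS u'(z)=-u'(z)$ on $V$. Put
\begin{equation*}
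\chi(z)=\frac{u(z)+u'(z)}{2}=\begin{pmatrix}b(z)\\ D(z)^{-1}\check b(z)\end{pmatrix},
\qquad
T(z)=\begin{pmatrix}0&D(z)\\ D(z)&0\end{pmatrix}.
\end{equation*}
We have $T(z)\chi(z)=(u(z)-u'(z))/2$, and therefore $\fS
T(z)\chi(z)=\chi(z)$ on $V$. Since $\chi\neq0$ on a dense subset of $V$, the
polynomial $q$ divides $\det(\1-\fS T(z))$. For $z=\e^{\ii k\lambda}$ this
determinant is the secular function. This completes the proof of Theorems
\ref{thm:divide} and \ref{thm:main}. \qed

\section{Some Counterexamples}\label{sec:examples}

We first show that the additional eigenvalues in Theorem \ref{thm:main}
cannot be avoided. The passage to the limit in the proof is the almost
periodicity argument used for asymptotically isospectral graphs in
\cite{KuSu}. The obstruction itself is the familiar one for determinantal
representations of quadratic forms, cf.\ \cite{NT}.

\begin{theorem}\label{thm:sharp}
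Let $\lambda_0>\lambda_1>\dots>\lambda_4>0$ be rationally independent and
\begin{equation*}
f(k)=\cos\lambda_0k-\frac14\sum_{j=1}^4\cos\lambda_jk .
\end{equation*}
The positive zeros of $f$ admit a trace formula. For no self-adjoint Laplace
operator on a compact metric graph do the wave numbers agree with these
zeros outside a set of density zero.
\end{theorem}

\begin{proof}
With $\alpha_j^\pm=(\lambda_0\pm\lambda_j)/2>0$ we have
\begin{equation*}
f(k)=-\frac{\sin\lambda_0k}{2}\sum_{j=1}^4\frac{1}{\cot\alpha_j^+k+\cot\alpha_j^-k}.
\end{equation*}
For $\Im k>0$ every term of the sum has positive imaginary part. Since $f$
is even, it is real-rooted, and Proposition \ref{prop:equiv} applies.

Suppose that $\Delta$ is an operator as in the statement, with secular
function $F$, and put $F_\infty(k)=\det(\1-\fS_\infty T(k))$. Fix an integer
$N\geq1$. The numbers $s>0$ with $|\e^{\ii s\mu}-1|<1/N$ for all $\mu$ among
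the $\lambda_j$ and the $a_i$ fill a positive proportion of $[0,R]$ as
$R\to\infty$. The numbers within distance $N$ of the exceptional set fill a
vanishing proportion. So we can choose $s_N\to\infty$ in the first set and
outside the second. Then
\begin{equation*}
F(k+s_N)\to F_\infty(k),\qquad f(k+s_N)\to f(k)
\end{equation*}
locally uniformly in $\C$. By \eqref{kernel} and self-adjointness, the zeros
of $F$ with large real part are real. By Corollary \ref{cor:order},
$F(\,\cdot+s_N)$ and $f(\,\cdot+s_N)$ thus have the same zeros in any fixed
disc once $N$ is large. Hurwitz's theorem and (E2) give
$F_\infty=c\,\e^{\ii\mu_0k}f$ with $c\neq0$.

Extend $\lambda_0,\dots,\lambda_4$ to a basis
$\lambda=(\lambda_0,\dots,\lambda_r)$ of the rational span of these numbers
and the $a_i$. For $\mu=\sum m_j\lambda_j$ with $m_j\in\Q$ put
$\mu(\theta)=\sum m_j\theta_j$, and let $T(\theta)$ be $T(k)$ with $ka_i$
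replaced by $a_i(\theta)$. Comparing coefficients, we obtain
\begin{equation*}
\det(\1-\fS_\infty T(\theta))
=c\,\e^{\ii\mu_0(\theta)}\Big(\cos\theta_0-\frac14\sum_{j=1}^4\cos\theta_j\Big).
\end{equation*}
Apply Lemma \ref{lem:leading} at $\theta=0$. The Hermitian matrix
\begin{equation*}
M(\theta)=\Pi\diag(\ua(\theta),\ua(\theta))|_{\Ran\Pi}
\end{equation*}
is linear in $\theta$ and positive definite at $\theta=\lambda$. So $\det
M(\theta)$ is not identically zero, and up to a constant it is the lowest
order term of the left-hand side. The lowest order term of the right-hand
side is a multiple of $\theta_0^2-\frac14\sum_{j=1}^4\theta_j^2$. Hence $M$
has size two. But the determinant of a $2\times2$ matrix of linear forms is
a quadratic form of rank at most four, whereas this form has rank five.
\end{proof}

\begin{example}
Repeating every term of the sequence a fixed number of times does not help
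in general. Let $h$ be the basis generating polynomial of the V\'amos
matroid. It is a multi-affine quartic form in eight variables with
nonnegative coefficients, and it has no zeros with all coordinates in the
upper half-plane \cite{WW}. For rationally independent $\lambda_j>0$,
\begin{equation*}
f(k)=h(\tan\lambda_1k,\dots,\tan\lambda_8k)\prod_{j=1}^8\cos\lambda_jk
\end{equation*}
is therefore an even real-rooted exponential polynomial. Suppose that for
some $m\geq1$ the positive zeros of $f^m$ agree, outside a set of density
zero, with the wave numbers of a self-adjoint Laplace operator. The proof
above gives $h^m=c\det M(\theta)$ with $M(\lambda)$ positive definite. Put
$\theta_j=\lambda_j\theta_1/\lambda_1$ for the additional variables $j>8$.
Since $h>0$ on the open positive orthant, $M$ is then positive definite at
$(1,\dots,1)$. So $h(1+x_1,\dots,1+x_8)^m$ is a constant multiple of
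$\det(\1+\sum x_jM_j)$ with Hermitian $M_j$. Br\"and\'en \cite{Br} proved
that this is impossible for every $m$.
\end{example}

\begin{example}
Theorem \ref{thm:main} fails for standard boundary conditions, even without
a bound on the length. Let $\cos k_0\in(-1,1)$ be transcendental. The
positive zeros of $\cos k-\cos k_0$ admit a trace formula. For standard
conditions $\fS$ has rational entries, so $F(k)=\sum c_\mu\e^{\ii\mu k}$ has
rational coefficients. If $F(k_0+2\pi m)=0$ for all large integers $m$, then
the sum of $c_\mu\e^{\ii\mu k_0}$ over each class of frequencies modulo $\Z$
vanishes. This would make $\e^{\ii k_0}$ algebraic. We do not know whether
Theorem \ref{thm:main} holds for Kirchhoff conditions with arbitrary
positive edge weights.
\end{example}

\end{document}
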